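# A short proof of Gomi's classification of admissible representations of smooth Deligne cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomi proved that every admissible projective representation of the smooth Deligne cohomology group of a closed oriented Riemannian $(4k+1)$-manifold is a finite sum of irreducible ones, and that there are $2^br$ irreducibles. We give a short proof that constructs no models of the irreducibles. The cocycle cancels on operators between two representations, so a common eigenvector of commuting matrices shows that any two irreducibles differ by a character twist. The count is then an orbit–stabilizer computation.

## 1. The theorem

Let $M$ be a compact oriented Riemannian manifold of dimension $4k+1$, without boundary. Put

$$G=H^{2k+1}(M,\mathbb Z(2k+1)^\infty_D),\qquad \Gamma=H^{2k+1}(M;\mathbb Z),\qquad c(f,g)=\exp\Big(2\pi i\int_M f\cup g\Big).$$

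Let $b$ be the rank of $\Gamma$, and let $r=\#\{\gamma\in\Gamma:2\gamma=0\}$.

A *representation* of a subgroup of $G$ is a family of unitary operators on a Hilbert space satisfying $\rho(f)\rho(g)=c(f,g)\rho(f+g)$. No continuity is assumed. It is *irreducible* if it is nonzero and has no proper nonzero closed invariant subspace. An *equivalence* is a bounded invertible intertwiner.

Write $\Omega^p$ for the real $p$-forms and $\mathbb H^p$ for the harmonic ones. A subscript $\mathbb Z$ means closed with integral periods. By the Hodge decomposition, the subgroup $G^0=\Omega^{2k}/\Omega^{2k}_{\mathbb Z}$ of $G$ splits as

$$G^0=T\oplus V,\qquad T=\mathbb H^{2k}/\mathbb H^{2k}_{\mathbb Z},\qquad V=d^*\Omega^{2k+1}.$$

Let $\widehat T\cong\mathbb Z^b$ be the group of continuous characters of the torus $T$, written multiplicatively. Let $(W,F)$ be the Fock representation of $V$, constructed in §2.2. For $\lambda\in\widehat T$, let $F_\lambda$ be $F$ with $t+v\in G^0$ acting by $\lambda(t)W(v)$. This is the representation called $H_\lambda$ in [G].

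A representation of $G$ is *admissible* if its restriction to $G^0$ is equivalent to a Hilbert sum $\widehat\bigoplus_{\lambda}F_\lambda\otimes\mathbb C^{m(\lambda)}$ with every $m(\lambda)$ finite.

**Theorem** (Gomi [G, Theorem 1.3]).

*(a) Every admissible representation of $G$ is equivalent to a finite direct sum of irreducible admissible representations.*

*(b) There are exactly $2^br$ equivalence classes of irreducible admissible representations.*

We prove (b) in a more precise form.

*(b′) The twists $\rho^g(f)=c(f,g)\rho(f)$ define a free and transitive action of $G/2G\cong\Gamma/2\Gamma$ on the set of these classes, and this set is nonempty.*

### Previous approaches

Gomi's proof [G, §§4–6] extends the treatment of the loop group of the circle in [PS]. It splits $\Gamma$ into free and torsion parts and constructs compatible harmonic splittings $\Gamma\to G$. It then builds a family of models, computes their intertwiners, and matches an arbitrary admissible representation with a sum of models. The count uses the linking form and the enumeration of projective representations of a finite group.

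A second route is the Stone–von Neumann theorem for polarized generalized Heisenberg groups, which classifies their irreducible positive energy representations by central characters. See Freed–Moore–Segal [FMS, Appendix A] and Posthuma [Po]. To obtain (b) this way, one must prove that theorem, compute the centre, and compare positive energy with admissibility. The usual elementary proofs of theorems of this type, as in [MNN] and [Pr], construct an irreducible model attached to a maximal isotropic subgroup and compare every representation with it.

### What is new

The contribution is the proof, which compares two unknown irreducibles directly (Step 3 below). It needs no splitting $\Gamma\to G$, linking form, maximal isotropic subgroup or irreducible model. It uses neither a Stone–von Neumann theorem nor the representation theory of finite groups. The factors $2^b$ and $r$ arise together as $|\Gamma/2\Gamma|$. No result of [G] is used.

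The idea comes from the classical fact that irreducible projective representations of a finite abelian group with the same cocycle differ by a character, combined with Clifford's method of restricting to a normal subgroup [Cl]. The weight shift (4) below also appears in [PS] and [G]. Statement (b′) is a dual form of the classification by central characters.

## 2. Two lemmas

### 2.1. The pairing

Besides Hodge theory, we use the following standard facts. For (D1) and (D2), see [CS, §1] and [B, §1.5].

**(D1)** With $K=H^{2k}(M;\mathbb R/\mathbb Z)$, there are exact sequences

$$0\to G^0\to G\xrightarrow{\chi}\Gamma\to0,\qquad 0\to K\to G\xrightarrow{\delta}\Omega^{2k+1}_{\mathbb Z}\to0 .$$

The form $\delta f$ represents the real image of $\chi f$, and $\delta\alpha=d\alpha$ for $\alpha\in G^0$.

**(D2)** The pairing $c$ is bimultiplicative, and $c(g,f)=c(f,g)^{-1}$. For $\alpha\in G^0$ and $a\in K$,

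$$c(\alpha,f)=\exp\Big(2\pi i\int_M\alpha\wedge\delta f\Big),\qquad c(a,f)=\exp\big(2\pi i\langle a\cup\chi f,[M]\rangle\big).$$

**(D3)** By Poincaré duality and universal coefficients, the last pairing identifies $K$ with the compact group $\operatorname{Hom}(\Gamma,U(1))$. The group $\Gamma$ is finitely generated, and every continuous character of $K$ is evaluation at an element of $\Gamma$.

Define

$$A=\{x\in G:\delta x\text{ is harmonic}\},\qquad s:A\to\widehat T,\quad s(x)=c(\cdot,x)|_T .$$

Then $T\subset K\subset A$.

**Lemma 1.**

1. *$G=V\oplus A$ and $c(V,A)=1$.*
2. *$K/T$ is finite. Every character of $K$ that is continuous on $T$ equals $c(\cdot,x)|_K$ for some $x\in A$.*
3. *The homomorphism $s$ is onto, with kernel $K$.*

*Proof.* (1) By Hodge theory, for each $f\in G$ there is a unique $v\in V$ such that $\delta f-dv$ is harmonic. For $v\in V$ and $x\in A$ we have $\int v\wedge\delta x=(v,*\delta x)_{L^2}=0$, since coexact and harmonic forms are orthogonal.

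(2) By (D1), $K\cap\ker\chi=T$ and $\chi(K)$ is torsion, so $K/T$ is finite. The inclusion $T\to K$ is continuous by (D2). Thus $T$ is a compact subgroup of finite index, hence open, and a character continuous on $T$ is continuous on $K$. Now apply (D3), noting that $\chi(A)=\Gamma$ by (1).

(3) Characters of $T$ extend to $K$ because $U(1)$ is divisible, so $s$ is onto by (2). By (D2), $K\subset\ker s$. If $s(x)=1$, evaluating on the harmonic forms $\tau\,{*\delta x}$ gives $\tau\|\delta x\|_{L^2}^2\in\mathbb Z$ for all real $\tau$. Hence $\delta x=0$. ∎

### 2.2. The Fock representation

This subsection is standard (compare [PS, §9.5]) and is included for completeness.

On $V$, the operator $D=*d$ is $L^2$-skew-symmetric and injective, and $D^2=-\Delta$. Complete $V$ in the inner product $(u,v)=2\pi(u,\Delta^{1/2}v)_{L^2}$. On the completion, $J=D\Delta^{-1/2}$ is an orthogonal complex structure. We obtain a complex Hilbert space $\mathfrak h$ with inner product $\langle u,v\rangle=(u,v)+i(u,Jv)$, linear in $u$. By (D2), $c(u,v)=e^{i\operatorname{Im}\langle u,v\rangle}$ for $u,v\in V$.

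Let $F$ be the symmetric Fock space of $\mathfrak h$. The vectors $\epsilon_u=\sum_n u^{\otimes n}/\sqrt{n!}$ span a dense subspace and satisfy $\langle\epsilon_u,\epsilon_w\rangle=e^{\langle u,w\rangle}$. For $v\in\mathfrak h$, set

$$W(v)\epsilon_u=e^{-\|v\|^2/2-\langle u,v\rangle}\epsilon_{u+v}.$$

This formula preserves inner products, is continuous in $v$, and gives $W(v)W(v')=e^{i\operatorname{Im}\langle v,v'\rangle}W(v+v')$. It therefore defines a strongly continuous family of unitaries. Its restriction to $V$ is the Fock representation.

**Lemma 2.** *Every bounded operator on $F$ commuting with $W(V)$ is scalar. Consequently, the bounded $V$-intertwiners $F\otimes\mathbb C^m\to F\otimes\mathbb C^n$ are the maps $1\otimes Q$, with $Q$ an $n\times m$ matrix.*

*Proof.* By continuity, such an operator $B$ commutes with $W(\mathfrak h)$. Since $\epsilon_u=e^{\|u\|^2/2}W(u)\epsilon_0$ and $W(u)^*=W(-u)$,

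$$\langle B\epsilon_{zu},\epsilon_0\rangle=\langle B\epsilon_0,\epsilon_{-zu}\rangle\qquad(z\in\mathbb C,\ u\in\mathfrak h).$$

The left side is holomorphic in $z$ and the right side is antiholomorphic. Both therefore equal the constant $\beta=\langle B\epsilon_0,\epsilon_0\rangle$. So $B\epsilon_0-\beta\epsilon_0$ is orthogonal to every $\epsilon_u$, and $B\epsilon_0=\beta\epsilon_0$. Applying $W(u)$ gives $B\epsilon_u=\beta\epsilon_u$ for all $u$. The second assertion follows by applying the first to each matrix entry. ∎

## 3. Proof of the theorem

If $B$ is a bounded intertwiner, then so is the partial isometry $U$ in $B=U|B|$, by uniqueness of the polar decomposition. If $B$ is injective with dense range, then $U$ is unitary. Hence equivalent representations are unitarily equivalent, and two irreducibles joined by a nonzero bounded intertwiner are equivalent.

We may therefore write any admissible representation $(\rho,H)$ as an orthogonal sum

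$$H=\widehat\bigoplus_{\lambda\in\widehat T}H(\lambda),\qquad H(\lambda)=F_\lambda\otimes\mathbb C^{m(\lambda)}. \tag{1}$$

The *weight space* $H(\lambda)$ is the $\lambda$-eigenspace of $T$. By skew-symmetry of $c$,

$$\rho(f)\rho(g)=c(f,g)^2\rho(g)\rho(f). \tag{2}$$

Since $\widehat T$ is torsion-free, Lemma 1(3) gives

$$s(x)^2=s(y)^2\iff x-y\in K\qquad(x,y\in A). \tag{3}$$

By (2), for $x\in A$ the operator $\rho(x)$ commutes with $\rho(V)$ and shifts weights:

$$\rho(x)H(\lambda)=H(\lambda\, s(x)^2). \tag{4}$$

### Step 1. Proof of (a)

Let $H$ be admissible, and let $P$ be the orthogonal projection onto a closed invariant subspace. Since $\rho(f)^*$ is a scalar multiple of $\rho(-f)$, the orthogonal complement is also invariant, and $P$ commutes with $\rho(G)$. Thus $P$ preserves each $H(\lambda)$, and by Lemma 2 it acts there as $1\otimes P_\lambda$. So the subspace and its complement are both admissible, and their multiplicities add up to $m$.

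Fix a set $\Lambda$ of representatives for the finite group $\widehat T/\widehat T^{\,2}$, and put

$$n(H)=\sum_{\lambda\in\Lambda}m(\lambda).$$

This integer is additive over orthogonal decompositions. It is positive when $H\ne0$, by (4) and the surjectivity of $s$. Induction on $n(H)$ proves (a).

### Step 2. An irreducible admissible representation exists

By (a), any nonzero admissible representation will do. We induce from $G^0$. Let $R$ be the Hilbert space of functions $u:A\to F$ satisfying

$$u(x-t)=c(t,x)u(x)\quad(t\in T),\qquad \sum_{x\in A/T}\|u(x)\|^2<\infty .$$

For $v\in V$ and $y\in A$, set

$$(\pi(v+y)u)(x)=c(y,x)\,W(v)\,u(x-y).$$

The identity $c(y,x-t)c(t,x-y)=c(t,x)c(y,x)$ shows that these operators preserve $R$, and they are clearly unitary. The identity $c(y,x)c(y',x-y)=c(y,y')c(y+y',x)$, together with $c(V,A)=1$, shows that $\pi$ is a representation of $G$.

Since $c(T,T)=1$, the functions supported on one coset $x+T$ form a copy of $F$, by evaluation at $x$. On this copy $V$ acts by $W$ and $T$ acts by $s(x)^2$. By (3), each character arises from at most $|K/T|$ cosets. Hence $R$ is nonzero and admissible.

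### Step 3. Any two irreducibles differ by a twist

The twist $\rho^g=c(\cdot,g)\rho$ is a representation with the same invariant subspaces as $\rho$. For $x\in A$, twisting by $x$ leaves the action of $V$ unchanged and multiplies every weight by $s(x)$. It therefore preserves admissibility.

Let $(\rho,H)$ and $(\rho',H')$ be irreducible and admissible. For a bounded operator $B:H\to H'$, put

$$g\cdot B=\rho'(g)\,B\,\rho(g)^{-1}.$$

The two cocycles cancel, so this is an ordinary linear action of the *abelian* group $G$. It preserves the operator norm.

Choose $\lambda,\mu$ with $H(\lambda)\neq0$ and $H'(\mu)\ne0$. Let $E$ be the space of bounded $V$-intertwiners $H(\lambda)\to H'(\mu)$, extended by zero on the other weight spaces. By (1) and Lemma 2, $E$ is nonzero and finite-dimensional. By (3) and (4), $K$ preserves $E$.

Commuting operators on $E$ have a common eigenvector. So there are $0\neq B\in E$ and a character $\xi:K\to U(1)$ with

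$$a\cdot B=\xi(a)B\qquad(a\in K).$$

On $T$ we have $\xi=\mu\lambda^{-1}$, which is continuous. By Lemma 1(2), $\xi=c(\cdot,x)|_K$ for some $x\in A$.

Replace $\rho$ by $\rho^x$. Now $B$ is fixed by both $K$ and $V$, and its source weight is $\lambda s(x)=\mu$. Consider

$$\widetilde B=\sum_{y\in A/K}y\cdot B .$$

By (4), the term $y\cdot B$ maps $H(\mu s(y)^2)$ into $H'(\mu s(y)^2)$ and vanishes on the other weight spaces. By (3), distinct terms involve distinct weights. The sum is thus block diagonal, with every block of norm $\|B\|$. It converges strongly to a nonzero bounded operator.

The group $V$ fixes every term, and $A$ permutes the terms. So $\widetilde B$ intertwines the actions of $G=V\oplus A$. In the original notation, this proves $\rho^x\cong\rho'$.

### Step 4. The stabilizer is $2G$

Let $\rho$ be irreducible and admissible. By (2),

$$\rho^{2g}(f)=\rho(g)^{-1}\rho(f)\rho(g),$$

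so $\rho^{2g}\cong\rho$. Since $G^0$ is divisible, $G^0\subset 2G$. Hence $\chi$ induces an isomorphism $G/2G\cong\Gamma/2\Gamma$, and every class in $G/2G$ has a representative in $A$. Twisting therefore defines an action of $G/2G$ on the classes of irreducible admissible representations. By Steps 2 and 3, this set is nonempty and the action is transitive.

Suppose $g\notin2G$. Choose a homomorphism $\varepsilon:\Gamma\to\{\pm1\}$ with $\varepsilon(\chi g)=-1$. By (D3), there is $z\in K$ with $2z=0$ and $c(z,f)=\varepsilon(\chi f)$ for all $f\in G$.

By (2), $\rho(z)$ commutes with $\rho(G)$. Its square is the scalar $c(z,z)$, so $H$ is the sum of at most two eigenspaces of $\rho(z)$. These are closed and invariant, so $\rho(z)$ is a scalar. But $\rho^g(z)=-\rho(z)$, and therefore $\rho^g\not\cong\rho$. This proves (b′).

Finally, $\Gamma\cong\mathbb Z^b\oplus\Gamma_{\rm tors}$. Multiplication by $2$ on the finite group $\Gamma_{\rm tors}$ has kernel and cokernel of the same order $r$. Hence $|\Gamma/2\Gamma|=2^br$, which proves (b). ∎

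## References

[B] J.-L. Brylinski, *Loop Spaces, Characteristic Classes and Geometric Quantization*, Progress in Mathematics 107, Birkhäuser, 1993.

[Cl] A. H. Clifford, Representations induced in an invariant subgroup, *Ann. of Math.* 38 (1937), 533–550.

[CS] J. Cheeger and J. Simons, Differential characters and geometric invariants, in *Geometry and Topology*, Lecture Notes in Mathematics 1167, Springer, 1985, 50–80.

[FMS] D. S. Freed, G. W. Moore and G. Segal, The uncertainty of fluxes, *Comm. Math. Phys.* 271 (2007), 247–274; arXiv:hep-th/0605198.

[G] K. Gomi, Projective unitary representations of smooth Deligne cohomology groups, arXiv:math/0510187.

[MNN] D. Mumford, with M. Nori and P. Norman, *Tata Lectures on Theta III*, Progress in Mathematics 97, Birkhäuser, 1991.

[Po] H. Posthuma, The Heisenberg group and conformal field theory, arXiv:0706.4262.

[Pr] A. Prasad, An easy proof of the Stone–von Neumann–Mackey theorem, arXiv:0912.0574.

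[PS] A. Pressley and G. Segal, *Loop Groups*, Oxford University Press, 1986.
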